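# Anchored planar algebras from the regular bimodule

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hungar's realization theorem says that every anchored planar algebra comes from the graphical calculus of a 3-category. We give a short proof, with no finiteness or semisimplicity assumptions, using the regular bimodule. We also determine exactly when the 3-category can be taken planar pivotal.

## 1. Statement and previous work

**Conventions.** Categories are linear over a field $k$, additive and idempotent complete. We write tensor products of objects by juxtaposition and suppress coherence isomorphisms. The right partial trace over $z$ is $\operatorname{ptr}_z$. Throughout, $\mathcal V$ is a braided pivotal category with braiding $\beta$ and twist $\theta_c=\operatorname{ptr}_c(\beta_{c,c})$.

In a 3-category, $\boxtimes$ is composition along objects, in diagrammatic order. Juxtaposition of 2-cells is composition in functional order. The category $\operatorname{End}(1_A)$ is braided by the interchanger $(c\boxtimes1)(1\boxtimes d)\cong(1\boxtimes d)(c\boxtimes1)$.

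### Hungar's construction

We call the input of [H, Theorem 3.14] a *tube datum*. It consists of the following.

- 1-cells $M:A\to B$ and $M^*:B\to A$, with $\operatorname{End}(1_A)$ and $\operatorname{End}(M)$ pivotal.
- A product-reversing equivalence $y\mapsto y'$ from $\operatorname{End}(M)$ to $\operatorname{End}(M^*)$. Put $L_y=y\boxtimes1_{M^*}$ and $R_y=1_M\boxtimes y'$.
- A 2-cell $F:1_A\to M\boxtimes M^*$ with right adjoint $F^*$, unit $\eta$ and counit $\varepsilon$.
- Isomorphisms $\lambda_y:L_yF\to R_yF$ and $\rho_y:F^*R_y\to F^*L_y$ satisfying (1) and (2) below. These are Hungar's half-traciators $\tau^\ell$ and $(\tau^r)^{-1}$.

We also require that $\lambda$ be natural and multiplicative in $y$, and that $\rho_y$ be the mate of $\lambda_{y^*}$. These requirements only strengthen the existence statements below.

The *tube* is $T(y)=F^*L_yF$. The counit gives $\mu_{y,z}:T(y)T(z)\to T(yz)$, and the *traciator* is
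$$\tau_{y,z}:\ F^*L_yL_zF\xrightarrow{\lambda_z}F^*L_yR_zF\cong F^*R_zL_yF\xrightarrow{\rho_z}F^*L_zL_yF .$$
In the orientation conventions of [HPT1], Hungar's braid and twist axioms read
$$\tau_{y,z}\circ\mu_{y,z}=\mu_{z,y}\circ(\tau_{1,z}\otimes1)\circ\beta_{T(y),T(z)},\tag{1}$$
$$\tau_{1,z}=\theta_{T(z)}.\tag{2}$$

Let $x\in\operatorname{End}(M)$ be symmetrically self-dual. The generating anchored tangles are the unit, caps, cups and insertions. They act on the objects $T(x^n)$ by
$$\eta,\qquad T(\text{cap}),\qquad T(\text{cup}),\qquad \tau_{uw,v}^{-1}\circ\mu_{vu,w}\circ(\tau_{u,v}\otimes1):\ T(uv)T(w)\to T(uwv),\tag{3}$$
where $u,v,w$ are powers of $x$.

These data *realize* an anchored planar algebra $\mathcal P$ in $\mathcal V$ if there are a braided pivotal equivalence $\operatorname{End}(1_A)\simeq\mathcal V$ and isomorphisms $T(x^n)\cong\mathcal P[n]$ carrying (3) to the corresponding operations of $\mathcal P$. The maps (3) then form an anchored planar algebra isomorphic to $\mathcal P$. In particular, we will not need [H, Theorem A], which checks the operad relations for an arbitrary datum.

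### Previous work

Henriques, Penneys and Tener showed that $\mathcal P$ corresponds to a module tensor category $\mathcal Y$ over $\mathcal V$ [HPT2]. They predicted a connection with 3-categories in [HPT3, §1.1.3].

Hungar's main theorem [H, Theorem B = Theorem 3.15] states that every anchored planar algebra in a braided fusion category is realized by a tube datum. To my knowledge, his is the only earlier proof. It builds $F$ from bases and an idempotent in a ladder category. It then uses eleven lemmas and propositions, including five pasting diagrams. The argument assumes that $\mathcal Y$ is fusion.

Hungar formulates his construction for *planar pivotal* 3-categories, but does not construct such a structure in his example. We use the many-object form of [DR, Definitions 2.2.1 and 2.2.3]. A Gray category is planar pivotal if every 2-cell has a chosen two-sided adjoint, the choices are involutive and respect identities, composition and whiskering, and the two mates of every 3-cell agree. A tube datum in such a category must use the induced pivotal structures.

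### Results

Call $\mathcal P$ *nondegenerate* if there is a morphism $t:\mathcal P[0]\to1$ such that all the pairings
$$\kappa_n:\ \mathcal P[n]\otimes\mathcal P[n]\xrightarrow{\text{juxtapose}}\mathcal P[2n]\xrightarrow{\text{nested caps}}\mathcal P[0]\xrightarrow{t}1$$
are nondegenerate.

**Theorem.** *Let $\mathcal P$ be an anchored planar algebra in a braided pivotal category $\mathcal V$.*

**(a)** *$\mathcal P$ is realized by a tube datum in a 3-category.*

**(b)** *The 3-category can be chosen planar pivotal if and only if $\mathcal P$ is nondegenerate.*

**(c)** *If $\mathcal V$ is fusion and $\mathcal Y$ is semisimple, for example fusion, then $\mathcal P$ is nondegenerate.*

Part (a) is Hungar's theorem without finiteness assumptions. Parts (b) and (c) supply planar pivotality whenever it is possible, including every case his argument treats.

The condition in (b) cannot be dropped, even for $\mathcal V=\mathrm{Vec}$. In the Temperley–Lieb planar algebra with loop value $0$, the space $\mathcal P[2]$ is spanned by one arc and $\kappa_2=0$. So Hungar's statement is false if read as demanding planar pivotality for every $\mathcal P$.

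**The simplification.** Hungar's tube has the vacuum on the inside. We put the vacuum outside and $\mathcal Y$ inside. Then $F$ is the action functor $\mathcal V\to\mathcal Y$, its adjoint is the categorified trace, and $\lambda$ is the inverse half-braiding. Comparing with $\mathcal P$ amounts to evaluating functors at the unit object. Section 3 is the whole proof of (a), and it replaces Hungar's eleven intermediate results.

Splitting an algebra by its regular bimodules is a standard Morita construction; see [Ha] for related adjunctions. Section 4 adapts the ideas of the pivotal cover [S] and of cyclic 2-morphisms [L, §4.4].

## 2. Quoted results

We use the same two background results as [H].

**Classification** ([HPT2, Theorem A, Theorem 4.1 and §5], building on [HPT1]). Every anchored planar algebra $\mathcal P$ in $\mathcal V$ arises, up to isomorphism, from the following data.

- A pivotal category $\mathcal Y$ and a pivotal tensor functor $\Phi:\mathcal V\to\mathcal Y$ with a right adjoint $\operatorname{Tr}$.
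- Half-braidings $e_{c,y}:\Phi(c)y\to y\Phi(c)$ lifting $\Phi$ to a braided functor $\mathcal V\to Z(\mathcal Y)$.
- A symmetrically self-dual object $x$ such that the objects $x^n\Phi(c)$ generate $\mathcal Y$ under sums and summands.

To recover $\mathcal P$, identify $\mathcal V(c,\operatorname{Tr}y)$ with $\mathcal Y(\Phi c,y)$. Let $\bar\mu:\operatorname{Tr}(y)\operatorname{Tr}(z)\to\operatorname{Tr}(yz)$ represent $(f,g)\mapsto f\otimes g$. Let $\bar\tau:\operatorname{Tr}(yz)\to\operatorname{Tr}(zy)$ represent
$$\operatorname{rot}_{y,z}(f)=\operatorname{ptr}_z\big((1_z\otimes f)\circ e_{c,z}\big),\qquad f:\Phi c\to yz .$$
Then $\mathcal P[n]=\operatorname{Tr}(x^n)$, and the generating tangles act by (3), using $\operatorname{Tr},\bar\mu,\bar\tau$ and the unit of $\Phi\dashv\operatorname{Tr}$.

**The Morita 3-category** [BJS, §§1, 3, 4]. There is a 3-category $\mathcal D$ whose objects are rigid module tensor categories over $\mathcal V$. Its 1-cells are $\mathcal V$-centered bimodule categories, composed by relative tensor product. Its higher cells are centered bimodule functors and bimodule transformations. Its fusion part is Hungar's $\mathcal V\text{-}\mathsf{FusCat}$.

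(The categories in [BJS] are the free cocompletions of ours. We use their 3-category $\operatorname{Hom}(\mathcal V,\mathrm{Vect})$ in $\mathbf{RigidBrTens}$, keeping the 2-cells with right adjoints. These are the functors preserving compact projective objects.)

A centered structure identifies the left and right actions of $\mathcal V$. Thus a centered $(\mathcal V,\mathcal Y)$-bimodule is just a right $\mathcal Y$-module, and likewise with the sides exchanged.

## 3. Proof of (a)

**The sheets.** In $\mathcal D$, take
$$A=\mathcal V,\qquad B=\mathcal Y,\qquad M={}_{\mathcal V}\mathcal Y_{\mathcal Y},\qquad M^*={}_{\mathcal Y}\mathcal Y_{\mathcal V}.$$
Module functors out of a regular module, and transformations between them, are freely determined by their values at $1$. So evaluation at $1$ gives monoidal equivalences $\operatorname{End}(1_A)\simeq\mathcal V$ and $\operatorname{End}(M)\simeq\mathcal Y$, whose inverses are left multiplication. We transport the pivotal structures along them. Similarly, $\operatorname{End}(M^*)$ consists of the right multiplications $y'=-\otimes y$.

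The first equivalence is braided. Indeed, under $\mathcal V\boxtimes_{\mathcal V}\mathcal V\simeq\mathcal V$, the functor $1\boxtimes d$ sends $a\boxtimes b$ to $adb$. The centered structure identifies this with $dab$ by $\beta_{a,d}\otimes1$. Taking $a=c$ and $b=1$ shows that the interchanger is $\beta_{c,d}$.

Multiplication identifies $M\boxtimes M^*=\mathcal Y\boxtimes_{\mathcal Y}\mathcal Y$ with the right $\mathcal V$-module $\mathcal Y$. Then $L_y$ and $R_y$ are left and right multiplication by $y$, and their interchanger is the associator.

**The half tubes.** Put $F=\Phi$ and $F^*=\operatorname{Tr}$. The module structure of $\operatorname{Tr}$ is the mate
$$\pi:\operatorname{Tr}(y)c\to\operatorname{Tr}(y\Phi c)$$
of $\varepsilon_y\otimes1$. It is invertible because
$$\mathcal V(a,\operatorname{Tr}(y)c)\cong\mathcal V(ac^*,\operatorname{Tr}y)\cong\mathcal Y(\Phi(a)\Phi(c)^*,y)\cong\mathcal Y(\Phi a,y\Phi c).$$
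With this structure $\eta$ and $\varepsilon$ are module transformations, so $F\dashv F^*$ in $\mathcal D$.

We have $T(y)(1)=\operatorname{Tr}(y)$, naturally in $y$. Hence the box objects, unit, caps and cups are those of $\mathcal P$. The value of $\mu_{y,z}$ at $1$ is
$$\operatorname{Tr}(y)\operatorname{Tr}(z)\xrightarrow{\pi}\operatorname{Tr}(y\,\Phi\operatorname{Tr}z)\xrightarrow{\operatorname{Tr}(1\otimes\varepsilon_z)}\operatorname{Tr}(yz).\tag{4}$$
Its mate is $\varepsilon_y\otimes\varepsilon_z$, so $\mu=\bar\mu$.

**The half-traciators.** Both $L_zF$ and $R_zF$ take the value $z$ at $1$. Let $\lambda_z$ be the module isomorphism that is the identity there. Its component at $c$ is $e_{c,z}^{-1}$. It is natural and multiplicative in $z$, since both properties can be checked at $1$.

Define $\rho_z$ as the mate of $\lambda_{z^*}$ under $L_{z^*}F\dashv F^*L_z$ and $R_{z^*}F\dashv F^*R_z$. Write $\operatorname{coev}:1\to zz^*$ and $\widetilde{\operatorname{ev}}:zz^*\to1$ for the duality maps. The component of $\rho_z$ at $y$ sends $f:\Phi c\to yz$ to
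$$(1_{zy}\otimes\widetilde{\operatorname{ev}})\circ(1_z\otimes f\otimes1_{z^*})\circ(1_z\otimes e_{c,z^*}^{-1})\circ(\operatorname{coev}\otimes1_{\Phi c}).$$
Since $e$ is a half-braiding, the last two factors compose to $(e_{c,z}\otimes1)\circ(1\otimes\operatorname{coev})$. The displayed map is therefore $\operatorname{rot}_{y,z}(f)$. As $\lambda$ is the identity at $1$, we get $\tau=\bar\tau$. Thus all the operations (3) are those of $\mathcal P$.

**The two axioms.** These are now identities from [HPT1], and we include their proofs. Let $f:\Phi c\to y$ and $g:\Phi d\to z$, and put $\tilde g=\operatorname{rot}_{1,z}(g)$. Slide $g$ around the partial trace, and use naturality of $e$ and pivotality of $\Phi$:
$$\tilde g=\operatorname{ptr}_{\Phi d}\big(e_{d,z}\circ(1\otimes g)\big)=\operatorname{ptr}_{\Phi d}\big((g\otimes1)\circ\Phi\beta_{d,d}\big)=g\circ\Phi\theta_d .$$
This is (2). Next, $e_{cd,z}=(e_{c,z}\otimes1)\circ(1\otimes e_{d,z})$ gives
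$$\operatorname{rot}_{y,z}(f\otimes g)=(1\otimes f)\circ e_{c,z}\circ(1\otimes\tilde g)=(\tilde g\otimes f)\circ\Phi\beta_{c,d}.$$
This is (1). ∎

## 4. Planar pivotality

### Necessity in (b)

This direction is the observation behind [H, §3.3]. In a planar pivotal 3-category, $F^*$ is also left adjoint to $F$, with some counit $t:F^*F\to1$. Compose the adjunctions $F\dashv F^*$, $L_{x^n}\dashv L_{x^n}$ and $F^*\dashv F$. The result is an adjunction $T(x^n)\dashv T(x^n)$ with counit $\kappa_n$. So $\kappa_n$ is nondegenerate. ∎

### The second adjunction, and proof of (c)

**Lemma.** *A morphism $t:\operatorname{Tr}(1)\to1$ makes every $\kappa_n$ nondegenerate if and only if*
$$\mathcal Y(y,1)\to\mathcal V(\operatorname{Tr}y,1),\qquad g\mapsto t\circ\operatorname{Tr}(g),\tag{5}$$
*is bijective for every $y$. In that case $F^*\dashv F$ in $\mathcal D$.*

*Proof.* Nondegeneracy of $\kappa_n$ means that $f\mapsto\kappa_n\circ(1\otimes f)$ is a bijection
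$$\mathcal V(c,\operatorname{Tr}x^n)\to\mathcal V(\operatorname{Tr}(x^n)c,1)$$
for every $c$. The source is $\mathcal Y(x^n\Phi c,1)$ by adjunction and duality. The target is $\mathcal V(\operatorname{Tr}(x^n\Phi c),1)$ by $\pi$. By (4), the map becomes (5) for $y=x^n\Phi c$. These objects generate $\mathcal Y$, which proves the equivalence.

Extend $t$ to a module transformation $F^*F\to1$. It induces maps $\mathcal Y(y,\Phi c)\to\mathcal V(\operatorname{Tr}y,c)$. Moving $c$ to the source by duality turns these into (5) for $y\Phi(c^*)$, so they are bijective. Hence $t$ is the counit of an adjunction. Its unit is a module transformation by the universal property of the counit. ∎

*Proof of (c).* If $\mathcal V$ is fusion, then $\mathcal V(\operatorname{Tr}y,1)$ is dual to $\mathcal V(1,\operatorname{Tr}y)=\mathcal Y(1,y)$. So $t$ amounts to a functional on $\operatorname{End}(1_{\mathcal Y})$. Bijectivity of (5) says that the pairing
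$$\mathcal Y(y,1)\times\mathcal Y(1,y)\to\operatorname{End}(1_{\mathcal Y})\to k$$
is perfect. If $\mathcal Y$ is semisimple, then $\operatorname{End}(1_{\mathcal Y})$ is a finite product of fields, and any functional that is nonzero on each factor works. ∎

### Sufficiency in (b)

Assume $\mathcal P$ is nondegenerate. Every tricategory is triequivalent to a Gray category [GPS], so we may take $\mathcal D$ to be Gray.

Consider 2-cells $f$ equipped with adjunctions $f\dashv f^*\dashv f$. Such 2-cells can be composed and whiskered. For a 3-cell $\alpha:f\to g$ between them, take its mate under the first adjunctions, and then the mate of the result under the second adjunctions. This gives its *full rotation* $\alpha^\circ:f\to g$. Call $\alpha$ *cyclic* if $\alpha^\circ=\alpha$, that is, if its two mates agree.

Rotation is linear and commutes with both compositions and with whiskering. It fixes identities, units and counits by the zigzag identities. It also fixes interchangers: slide the cups and caps through the crossing by naturality, and cancel them. So the equipped 2-cells and cyclic 3-cells form a Gray category $\mathcal D^\circ$, which is planar pivotal by construction.

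We lift our tube datum to $\mathcal D^\circ$ and then discard the unneeded 2-cells. Write $F_y=L_yF$. Evaluation at $1$ shows:

> **(W)** The functors $f\mapsto(f\boxtimes1)F$ and $g\mapsto(1\boxtimes g)F$ are equivalences from $\operatorname{End}_{\mathcal D}(M)$ and $\operatorname{End}_{\mathcal D}(M^*)$ to $\operatorname{Hom}_{\mathcal D}(1_A,M\boxtimes M^*)$.

**Step 1: lifting $\mathcal V$, $\mathcal Y$ and $F$.** The pivotal structures equip all $c\in\mathcal V$ and $y\in\mathcal Y$ so that all their morphisms and tensorators are cyclic. The isomorphism $c\boxtimes1_M\cong\Phi c$ is cyclic because $\Phi$ is pivotal. The Lemma equips $F$. The functors in (W) now commute with rotation, so they preserve and reflect cyclicity.

**Step 2: lifting the half-traciators.** Equip $y'$ with the two-sided adjoint $(y^*)'$. Twisting its second adjunction by an automorphism $\sigma$ of $y'$ replaces $\lambda_y^\circ$ by $((1\boxtimes\sigma)F)\circ\lambda_y^\circ$. By (W), we can choose $\sigma$ so that $\lambda_y$ becomes cyclic.

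Since $\lambda$ is natural and multiplicative, (W) now shows that $y\mapsto y'$ has cyclic structure isomorphisms and sends all morphisms to cyclic 3-cells. The mate $\rho_y$ is thus a composite of cyclic 3-cells, and so is cyclic.

**Step 3: the tubes.** The interchanger and Step 1 give a cyclic isomorphism $Fc\cong F_{\Phi c}$. By (W), every 3-cell $F_{\Phi c}\to F_y$ comes from $\mathcal Y$, so it is cyclic. Taking mates under $F\dashv F^*$, every 3-cell $c\to T(y)$ is cyclic. In particular, the isomorphism $\operatorname{Tr}(y)\cong T(y)$ lies in $\mathcal D^\circ$.

**Step 4: discarding 2-cells.** Let $\mathcal C$ have two objects $A,B$, with the formal composable words in $M,M^*$ as 1-cells. Its 2-cells are generated under composition and whiskering by $F$, $F^*$, and the 2-cells isomorphic in $\mathcal D^\circ$ to some $c$, $y$ or $y'$. Its 3-cells are all the cyclic ones. The generators are closed under adjoints, so $\mathcal C$ is planar pivotal.

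Call a 2-cell *standard* if it is a $\boxtimes$-product of factors of the forms $c$ and $F_y$. Up to cyclic isomorphism, composing with a whiskered generator preserves standard cells:

- $c$ or $F$ inserts a factor $c$ or $F_1$;
- $z$ changes a factor $F_y$ to $F_{zy}$;
- $z'$ changes a factor $F_y$ to $F_{yz}$, by Step 2;
- $F^*$ changes a factor $F_y$ to $\operatorname{Tr}(y)$, by Step 3.

By induction, every 2-cell of $\mathcal C$ with source $1_A$ is isomorphic to a standard one. We also have $c\boxtimes d\cong cd$ and $c\boxtimes F_y\cong F_y\boxtimes c\cong F_yc\cong F_{y\Phi c}$. So every 2-cell $1_A\to1_A$ is isomorphic to some $c$, and every 2-cell $1_A\to M\boxtimes M^*$ to some $F_y$.

Hence $\operatorname{End}_{\mathcal C}(1_A)\simeq\mathcal V$ as braided pivotal categories. By (W), the functors $y\mapsto y$ and $y\mapsto y'$ are equivalences from $\mathcal Y$ to $\operatorname{End}_{\mathcal C}(M)$ and $\operatorname{End}_{\mathcal C}(M^*)$. The tube datum of Section 3 therefore lies in $\mathcal C$ and realizes $\mathcal P$ there. This completes the proof of the Theorem. ∎

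## 5. Complement: the sheets are dual

Hungar's theorem does not require $M^*$ to be adjoint to $M$, but his example has this property. So does ours. In $\mathcal D$, the unit is $F$ and the counit is multiplication,
$$G:M^*\boxtimes M=\mathcal Y\boxtimes_{\mathcal V}\mathcal Y\to\mathcal Y=1_B.$$
The zigzag isomorphisms are the unit laws of $\mathcal Y$, and $\lambda$ identifies $y'$ with the mate of $y$. In Hungar's setting, this duality can also be included in the planar pivotal category.

**Proposition.** *If $\mathcal V$ and $\mathcal Y$ are fusion over $\mathbb C$, then $\mathcal C$ can be enlarged to a planar pivotal realization containing this duality.*

*Proof.* Bimodule endofunctors of the finite semisimple bimodule $(\mathcal Y\boxtimes_{\mathcal V}\mathcal Y)\oplus\mathcal Y$ form a multifusion category, where left and right duals are isomorphic [ENO, §2]. Adjoints of centered functors are centered. So $G$ has a two-sided adjoint $G^*$ in $\mathcal D$.

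Rotation multiplies the zigzag isomorphism on $M$ by a nonzero scalar. Rescale the second adjunction of $G$ to make this scalar $1$. Under (W), both zigzag composites become $(1\boxtimes G\boxtimes1)(F\boxtimes F)$, up to an interchanger. So the zigzag composite on $M^*$ is also cyclically isomorphic to the identity. Using $\lambda$, we get
$$(1\boxtimes G\boxtimes1)(F_y\boxtimes F_z)\cong F_{yz}$$
in $\mathcal D^\circ$. Thus $G$ preserves standard cells. Add $G$ and $G^*$ to the generators in Step 4.

Call a 2-cell $h$ *split* if $1_h=\sum_i a_ib_i$ for cyclic 3-cells $b_i:h\to s_i$ and $a_i:s_i\to h$ with each $s_i$ standard. The induction in Step 4 shows that every 2-cell with source $1_A$ is split, once we check this for $h=(1\boxtimes G^*\boxtimes1)s$ with $s$ standard.

Every 3-cell $r\to s$ between standard cells is cyclic, since its mate $1\to r^*s$ is cyclic by Steps 1 and 4. By $G\dashv G^*$, every 3-cell from a standard cell to $h$ is then cyclic. Pure tensors generate $\mathcal Y\boxtimes_{\mathcal V}\cdots\boxtimes_{\mathcal V}\mathcal Y$ under sums and summands, so we can write $1_h=\sum_i a_ib_i$ in $\mathcal D$ with each $s_i$ standard. The $a_i$ are cyclic, and so are the $b_i$, because
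$$b_i^\circ=\sum_j b_i^\circ a_jb_j=\sum_j(b_ia_j)^\circ b_j=\sum_j b_ia_jb_j=b_i .$$

Finally, any 3-cell $\alpha$ from a standard cell to a split cell is cyclic, since $\alpha=\sum_i a_i(b_i\alpha)$. Each 2-cell from $1_A$ to $1_A$ or to $M\boxtimes M^*$ is isomorphic to a standard cell in $\mathcal D$, and hence, being split, also in $\mathcal D^\circ$. So the conclusion of Step 4 still holds. ∎
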